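\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb, amsfonts}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\kk}{\Bbbk}
\newcommand{\CFK}{\mathit{CFK}}
\newcommand{\Rees}{\mathcal R}
\newcommand{\s}{\mathfrak s}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\uu}{\mathbf u}
\newcommand{\als}{\boldsymbol\alpha}
\newcommand{\bes}{\boldsymbol\beta}
\newcommand{\gas}{\boldsymbol\gamma}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}
\title[Geography of summands]{The geography of summands of\\ the knot Floer complex}
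\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a field, the knot Floer complex of a knot in the three-sphere is the sum of one principal summand and of summands with finite-dimensional homology.
We prove that over $\Z/p$ every finite bifiltered complex with finite-dimensional homology occurs as such a summand.
In particular, the resolution of every finite-dimensional bigraded module over the polynomial ring in two variables occurs.
The same holds over the integers for modules which are free abelian of finite rank.
We first realize every bifiltration of a cube by a knot in a rational homology sphere.
We then show that every truncation of the complex of such a knot is a summand of the corresponding truncation for a knot in the three-sphere.
\end{abstract}
\maketitle

\section{Introduction}

Knot Floer homology \cite{OSknot}, \cite{Ras} assigns to a knot $K\subset S^3$ a bigraded chain complex $\CFK(K)$ over $\Z[U,V]$, free of finite rank and well defined up to homotopy.
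This complex governs the Heegaard Floer homology of the surgeries on $K$ and is the source of many concordance invariants.
Its mod $2$ reduction can be read off a grid diagram \cite{MOS}, and the grid complex has been lifted to the integers, by sign assignments in \cite{MOST} and by the spin extension of the permutation group in \cite{Gal}.
These constructions lead from a knot to a complex.
This paper is about the opposite direction, the geography problem of Hedden and Watson \cite{HW}: which complexes come from knots?

We first fix the setting.
Let $\kk$ be $\Z$ or $\Z/p$ with $p$ prime, let $R=\kk[U,V]$, and let $I_N$ be the ideal $(U^N,V^N)$.
The variables $U$ and $V$ have bidegrees $(-2,0)$ and $(0,-2)$.
We use the complex $\CFK(K)$ of Ozsv\'ath and Szab\'o with coefficients in $\kk$; for $\kk=\Z/2$ it is homotopy equivalent to the grid complex.
We say that $S$ is a \emph{summand} of $C$ if, after adding a constant to the bigrading of $S$, the complex $C$ is homotopy equivalent to $S\oplus S'$ for some $S'$.

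\begin{theorem}[Ozsv\'ath--Szab\'o \cite{OSknot}, Rasmussen \cite{Ras}]
After inverting $U$, or after inverting $V$, the complex $\CFK(K)$ is homotopy equivalent to a free module of rank one.
\end{theorem}

Over a field, therefore, exactly one indecomposable summand of $\CFK(K)$ has infinite-dimensional homology.
We call it the principal summand.
The other summands are squares when $K$ is thin \cite{Pet}, and they have been classified when $K$ has width two \cite{Pop2}.
In general little is known about them.
Complexes modulo $UV$ are classified by immersed curves with local systems \cite{HRW}, \cite{KWZ}, \cite{Pop1}, but the classification does not say which curves occur.
The recent survey \cite{Han} displays complexes for which it is unknown whether they are summands for any knot.
The known obstructions \cite{HW}, \cite{BVV} concern the complex as a whole, or its extreme Alexander gradings.

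A \emph{bifiltered complex} $T$ is a $\Z$-graded chain complex over $\kk$ with a finite homogeneous basis and two integer functions $\ell_1,\ell_2$ on this basis, called \emph{levels}, such that $\ell_i(\tau)\le\ell_i(\sigma)$ whenever $\tau$ appears in $\partial\sigma$.
Its Rees complex $\Rees(T)$ is the free $R$-module on the same basis, with
\begin{equation}\label{eq:rees}
\partial\sigma=\sum_\tau\langle\partial\sigma,\tau\rangle\,U^{\ell_1(\sigma)-\ell_1(\tau)}V^{\ell_2(\sigma)-\ell_2(\tau)}\,\tau
\end{equation}
and with $\sigma$ in bidegree $(\deg\sigma-2\ell_1(\sigma),\deg\sigma-2\ell_2(\sigma))$.
These are the bounded complexes of finitely generated free $\Z^2$-graded $R$-modules.
They are also the complexes given by the customary finite pictures of arrows in the plane.
Our main result is that the evident necessary condition on their homology is sufficient.

\begin{theorem}\label{thm:main}
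Let $T$ be a bifiltered complex over $\kk$.
If $\kk=\Z$, suppose that $T$ is concentrated in three consecutive degrees.
\begin{enumerate}
\item For every $N$ there is a knot $K\subset S^3$ such that $\Rees(T)/I_N$ is a summand of $\CFK(K)/I_N$.
\item If the homology of $\Rees(T)$ is finitely generated over $\kk$, there is a knot $K\subset S^3$ such that $\Rees(T)$ is a summand of $\CFK(K)$.
\end{enumerate}
\end{theorem}

Thus every bigraded $R$-module which is free of finite rank over $\kk$ is the homology of a summand of a knot Floer complex.
The classification of the summands which occur is wild, in contrast with the tame classification modulo $UV$.
By part (1), no pattern of arrows of bounded length in a bifiltered complex is forbidden.

Section \ref{sec:algebra} reduces Theorem \ref{thm:main} to a statement about cubes.
In section \ref{sec:complex} we consider Heegaard diagrams with many marked points, each of which filters the Floer complex.
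In section \ref{sec:properties} we prove that the filtrations obtained in this way are closed under minimum and maximum, and we deduce the following.

\begin{theorem}\label{thm:cube}
Give the cellular chain complex of the cube $[0,1]^n$, $n\ge3$, any two level functions.
Its Rees complex over $\Z$ is homotopy equivalent to $\CFK(Y,J,\s)$ for some knot $J$ in a rational homology sphere $Y$ and some $\mathrm{Spin}^c$ structure $\s$.
\end{theorem}

Finally, in section \ref{sec:sphere} we remove the ambient manifold, and then derive the consequences above.

\begin{theorem}\label{thm:transfer}
Let $J$ be any knot in a rational homology sphere $Y$, and let $\s$ be a $\mathrm{Spin}^c$ structure.
For every $N$ there is a knot $K\subset S^3$ such that $\CFK(Y,J,\s)/I_N$ is a summand of $\CFK(K)/I_N$ over $\Z$.
\end{theorem}

Two parts of the geography problem remain open.
We do not determine which principal summands occur in $S^3$, which is the realization problem for local equivalence classes \cite{DHST}.
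Nor do we realize the \emph{essentially infinite} complexes of Popovi\'c \cite{Pop1}, which are not of the form $\Rees(T)$; for these, Theorem \ref{thm:transfer} only reduces the question to rational homology spheres.

Several ideas come from elsewhere.
The count of thin triangles is that of the large surgery theorem \cite{OSknot}, \cite{OSrat}, \cite{Ras}, and a second basepoint is placed in the winding region in \cite{HL}.
The spirals of section \ref{sec:sphere} are close to Hedden's diagrams for cables \cite{Hed}.
Filtered cubical complexes are the models of lattice homology \cite{OSS}.
The realization of multigraded modules by multifiltered spaces goes back to Carlsson and Zomorodian \cite{CZ}.

\section{Algebraic preliminaries}\label{sec:algebra}

The first lemma is an analogue of a theorem of Maranda on lattices \cite{Mar}.
It shows that part (1) of Theorem \ref{thm:main} implies part (2).

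\begin{lemma}\label{lem:lift}
Suppose that $S=\Rees(T)$ has homology finitely generated over $\kk$.
There is an $N$ with the following property: for every finitely generated free bigraded complex $C$, if $S/I_N$ is a summand of $C/I_N$, then $S$ is a summand of $C$.
\end{lemma}

\begin{proof}
The variables $U$ and $V$ act nilpotently on the homology of $S$.
So $S[U^{-1}]$ and $S[V^{-1}]$ are bounded acyclic complexes of free modules, hence contractible.
Clearing denominators, we find $e$ such that $U^e$ and $V^e$ are null-homotopic on $S$.
Take $N>e$.

Let $E$ be $\mathrm{Hom}(S,C)$ or $\mathrm{Hom}(C,S)$.
It is a free complex on which $U^e=\partial h+h\partial$ and $V^e=\partial h'+h'\partial$ for homogeneous $R$-linear maps $h,h'$.
Let $x\in E$ be a homogeneous cycle modulo $I_N$.
We claim that $x$ is congruent modulo $(U,V)$ to a homogeneous cycle.
Write $\partial x\equiv U^Na$ modulo $V^N$.
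Then $\partial a\equiv0$ modulo $V^N$, so $x'=x-U^{N-e}h(a)$ satisfies $\partial x'=V^Nb$ for some $b$.
Now $\partial b=0$, and $x'-V^{N-e}h'(b)$ is the required cycle.

Apply this to the inclusion and the projection of the summand $S/I_N$.
We obtain chain maps $f:S\to C$ and $g:C\to S$ such that $gf$ is homotopic to a chain map congruent to the identity modulo $(U,V)$.
Such a homogeneous map is invertible.
Hence $f$ has a left homotopy inverse, and $C\simeq S\oplus\mathrm{Cone}(f)$.
\end{proof}

A finite CW complex is \emph{bifiltered} if each cell has two integer levels and is attached to cells whose levels are at most its own.
For a simplicial complex $\Delta$ we also give levels to the empty simplex, and we write $\Rees(\Delta)$ for the Rees complex of the augmented chain complex.

\begin{proposition}\label{prop:space}
Let $T$ be as in Theorem \ref{thm:main}.
There is a bifiltered finite simplicial complex $\Delta$ such that $\Rees(\Delta)\otimes\kk$ is homotopy equivalent to $\Rees(T)$, up to a shift.
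\end{proposition}

\begin{proof}
Shift $T$ so that its lowest degree is $2$.
We first build a pointed bifiltered CW complex $X$ whose reduced cellular complex over $\kk$ has the required Rees complex.
The base point is given levels below all the others.

\step{Case 1: $\kk=\Z$.}
Take a wedge of $2$-spheres, one for each generator of degree $2$, and attach $3$-cells according to the differential.
The boundary of a generator $\sigma$ of degree $4$ is a $3$-cycle in the subcomplex of cells with levels at most those of $\sigma$.
This subcomplex is simply connected, so its Hurewicz map $\pi_3\to H_3$ is onto.
We can therefore attach a $4$-cell with the required boundary.

\step{Case 2: $\kk=\Z/p$.}
Let $T^j$ be the subcomplex spanned by the generators with $\ell_2\le j$, filtered by $\ell_1$.
A filtered complex over a field is a direct sum of elementary ones, having either one generator or two generators $y\mapsto x$.
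Let $X^j$ be the corresponding wedge of spheres $S^d$ and disks $S^d\cup e^{d+1}$, filtered by $\ell_1$.

A filtered chain map between elementary complexes is a multiple of the map induced by one of the following: an identity, the inclusion of a sphere in a disk, or the collapse of a disk onto its top cell, possibly followed by such an inclusion.
All these spaces are suspensions, so we may add such maps with integer multiplicities.
This gives a filtered cellular map $X^j\to X^{j+1}$ which induces the inclusion $T^j\subset T^{j+1}$ modulo $p$.

Let $X$ be the reduced mapping telescope of these maps, over the finite range of values of $\ell_2$.
Give second level $j$ to the cells of $X^j$ and to those of the cylinder on $X^{j-1}$.
There is a chain map from the mod $p$ cellular complex of $X$ to $T$ which is the inclusion on each $T^j$ and vanishes on the cylinders.
It is a quasi-isomorphism on each subcomplex $\{\ell_1\le i,\ \ell_2\le j\}$.
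Hence it induces a homotopy equivalence of Rees complexes.

\medskip
In both cases, rebuild $X$ cell by cell.
Replace each attaching map by a simplicial approximation inside the subcomplex allowed by the levels of the cell, attach a simplicial mapping cone, and give the new simplices the levels of the cell.
Finally, give the empty simplex the levels of the base point.
\end{proof}

Let $Q_n$ be the cellular chain complex of $[0,1]^n$ over $\Z$.
Its basis is the set of faces $\sigma=(\sigma_1,\ldots,\sigma_n)$ with $\sigma_v\in\{0,e,1\}$, where $e$ stands for the whole interval.

\begin{lemma}\label{lem:embed}
Let $\Delta$ be a bifiltered finite simplicial complex and $N\ge1$.
There are $n\ge3$ and two level functions on $Q_n$ such that $\Rees(\Delta)/I_N$ is a summand of $\Rees(Q_n)/I_N$.
\end{lemma}

\begin{proof}
Number the vertices of $\Delta$ by elements of $\{1,\ldots,n\}$.
For $S\subset\{1,\ldots,n\}$, let $e_S$ be the face with coordinates $e$ on $S$ and $0$ elsewhere.
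Choose $M$ exceeding the absolute value of every level of $\Delta$ by at least $N$.
Give levels $(-M,-M)$ to the faces having a coordinate equal to $1$.
Give $e_S$ the levels of $S$ if $S\in\Delta$, and levels $(M,M)$ otherwise.
These are level functions, and every term of \eqref{eq:rees} joining two of the three groups of faces lies in $I_N$.
The faces $e_S$ with $S\in\Delta$ span a copy of $\Rees(\Delta)/I_N$.
\end{proof}

\section{The marked complex}\label{sec:complex}

Until the proof of Theorem \ref{thm:main} we work over $\Z$, with the coherent orientations of \cite{OS1}.
For a rational homology sphere these are unique up to equivalence.

A \emph{marked diagram} is a Heegaard diagram $(\Sigma,\als,\bes)$ of genus $g\ge3$ for a rational homology sphere, together with a finite set $P$ of points in the complement of the curves.
Two generators are equivalent if they are connected by a domain.
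This domain is then unique up to multiples of $\Sigma$.
Once a basepoint is chosen, the equivalence classes correspond to $\mathrm{Spin}^c$ structures.

Fix a class $\s$ and a generator $\uu\in\s$.
Let $C(\als,\bes,\s)$ be the free abelian group on the pairs $[\x,D]$, where $\x\in\s$ and $D$ is a domain from $\x$ to $\uu$.
Put
\[
\partial[\x,D]=\sum_{\y}\ \sum_{\substack{E\in\pi_2(\x,\y)\\ \mu(E)=1}}\#\widehat{\mathcal M}(E)\,[\y,D-E],
\qquad W[\x,D]=[\x,D-\Sigma].
\]
This is the complex $CF^\infty$, graded by $\deg[\x,D]=\mu(D)$.
It has finite rank in each degree.
Each point $q\in P$ defines a function $\ell_q[\x,D]=n_q(D)$, and by positivity of multiplicities the differential does not increase $\ell_q$.

More generally, consider a graded complex $C$ over $\Z$ with a basis and an automorphism $W$ of degree $-2$ which permutes the basis with finitely many orbits.
A \emph{level function} is an integer function $\ell$ on the basis such that $\ell(W\sigma)=\ell(\sigma)-1$ and $\partial$ does not increase $\ell$.
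Here a map \emph{does not increase} a function if this holds for every nonzero entry of its matrix.
If $\ell$ and $\ell'$ are level functions and $s\in\Z$, then so are $\min(\ell,\ell'+s)$ and $\max(\ell,\ell'+s)$.
A map which increases neither $\ell$ nor $\ell'$ does not increase these.

\begin{definition}
A family $(C;\ell_1,\ldots,\ell_r)$ of level functions is \emph{realizable} if there are a marked diagram, a class $\s$, marked points $q_1,\ldots,q_r$ and a $W$-equivariant homotopy equivalence $C\simeq C(\als,\bes,\s)$, homogeneous of some degree, whose maps and homotopies do not increase any of the $r$ levels.
Here $\ell_i$ is compared with $\ell_{q_i}$ plus a constant.
\end{definition}

Two level functions on $C$ define a Rees complex by \eqref{eq:rees}, with one generator for each orbit of $W$.
Two marked points $w,z$ determine a knot $J$ in the manifold $Y$ of the diagram, and the Rees complex of $(\ell_w,\ell_z)$ is by definition $\CFK(Y,J,\s)$.
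So the Rees complex of a realizable pair is a knot Floer complex.

We use two standard facts.
\begin{enumerate}
\item[(F1)] Isotopies, handleslides and stabilizations in the complement of $P$ induce $W$-equivariant homotopy equivalences whose maps and homotopies increase no $\ell_q$, up to the additive constants.
These are the maps of \cite{OS1}.
They are filtered for each point of $P$ by positivity, exactly as for two points in \cite[Section 3]{OSknot}.
\item[(F2)] Reversing the orientation of $\Sigma$ replaces the complex by its dual and each $\ell_q$ by $-\ell_q$ \cite[Section 2]{OS2}.
\end{enumerate}

A level function on $Q_n$ extends uniquely to one on $Q_n[W^{\pm1}]=Q_n\otimes\Z[W,W^{-1}]$, and the Rees complexes agree.
We write $[\,\cdot\,]$ for the indicator function of a condition.

\begin{proposition}\label{prop:atoms}
Let $n\ge3$ and $M>2n$.
On $Q_n[W^{\pm1}]$, the family formed by the $2n+1$ level functions
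\[
0,\qquad M[\sigma_v\ne0],\qquad M[\sigma_v\neq1]\qquad(1\le v\le n)
\]
is realizable.
\end{proposition}

\begin{proof}
On the torus $\RR^2/\Z^2$ let $\alpha=\{x=0\}$ and $\beta=\{x=b(y)\}$, where $b$ is a generic smooth function with $b(y+1)=b(y)+4M$.
This is a diagram for a lens space.
Choose $b$ with $b(0)=-2M$, with $|b|<2M$ on $(0,1)$, and with exactly three zeros $y_0<y_e<y_1$.
Require also that $b$ exceed $M$ somewhere on $(y_0,y_e)$ and that $-b$ exceed $M$ somewhere on $(y_e,y_1)$.

The three zeros form an equivalence class of generators.
They are joined by two immersed bigons $B_0$ and $B_1$, which lie over the intervals $[y_0,y_e]$ and $[y_e,y_1]$.
For one orientation of the torus, $B_i$ goes from $y_e$ to $y_i$ for both values of $i$.
There is a point $q_i$ at which $B_i$ has multiplicity $M$ and $B_{1-i}$ has multiplicity $0$.

Form the connected sum of $n$ copies of this diagram, at points covered by neither bigon.
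Mark a point $o$ in the connected sum region, and mark the $2n$ points $q_{v,i}$.
The products of the generators above form a class $\s$, which we identify with the set of faces of the cube.
A domain between two of them has the form
\[
E=k\Sigma+\sum_{v,i}c_{v,i}B_{v,i},\qquad \mu(E)=2k+\sum_{v,i}c_{v,i}.
\]
Suppose that $E$ is nonnegative and $\mu(E)=1$.
Looking at the marked points gives $k\ge0$ and $c_{v,i}\ge-k/M$.
If $k\ge1$, then $1-2k\ge-2nk/M>-k$, which is absurd.
So $k=0$, and $E$ is a single bigon $B_{v,i}$.

Such a bigon avoids the connected sum region.
Its holomorphic representatives are thus constant in the other tori, and there is exactly one up to translation, as in genus one.
Hence the differential is that of $Q_n[W^{\pm1}]$, up to the signs of its entries.
Any two choices of signs with $\partial^2=0$ differ by a cocycle on the cubical subdivision of the cube, and therefore by changing the signs of basis elements.

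Represent each face by the pair $[\x,D]$ with $n_o(D)=0$.
Then $\ell_o=0$ on the faces, and $\ell_{q_{v,i}}$ is $M[\sigma_v\ne i]$ up to a constant.
\end{proof}

\section{Properties of the marked complex}\label{sec:properties}

Both remaining constructions replace one curve of a marked diagram by a long spiral.
We treat this operation first.

Let $(\Sigma,\als,\bes,P)$, $\s$ and $\uu$ be as above.
Let $A=(\RR/\Z)\times[-1,1]$, with coordinates $(\theta,r)$, be a thin annulus around $\beta_1=\{r=0\}$.
We take $A$ disjoint from $P$ and from the other $\beta_i$, and meeting $\als$ in vertical segments at nonzero angles.
Let $\delta$ be a simple closed curve disjoint from $P,\beta_2,\ldots,\beta_g$, with $\delta\cap A=\{0\}\times[-1,1]$.
For an integer $m>0$, let $\gamma_1$ be obtained from $\delta$ by replacing this segment with the spiral
\[
\{(t,t/m):-m\le t\le m\}.
\]
For $i\ge2$ let $\gamma_i$ be a small translate of $\beta_i$ meeting it twice.
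Thus $\beta_i$ and $\gamma_i$ bound two thin bigons, and we call integer combinations of the differences of these pairs of bigons \emph{thin periodic domains}.
Let $\Theta$ be the top generator of $(\Sigma,\bes,\gas)$; its first coordinate is $(0,0)$.
We assume that $(\Sigma,\als,\gas)$ represents a rational homology sphere.

Let $\x$ be a generator of $(\als,\bes)$, whose coordinate on $\beta_1$ has angle $\theta(\x)\in(0,1)$.
For $-m\le k<m$ let $\x^k$ be the generator of $(\als,\gas)$ whose coordinate on $\gamma_1$ has parameter $t=\theta(\x)+k$, and whose other coordinates are the points nearest to those of $\x$.
We call these generators \emph{inner}, and the others \emph{outer}.

There is a thin triangle $\psi_{\x,k}$ with corners $\x,\Theta,\x^k$.
In the universal cover of $A$ it is the triangle with vertices $(0,0)$, $(t,0)$ and $(t,t/m)$, and for $i\ge2$ it is the small triangle between $\beta_i$ and $\gamma_i$.
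The triangles with $t>0$ and $t<0$ differ by a rotation through $\pi$.
So we can and do choose the direction of $\theta$ so that they all lie in $\pi_2(\x,\Theta,\x^k)$.
Each has Maslov index zero and a unique holomorphic representative, by the Riemann mapping theorem.

Let $\x\in\s$ and let $D$ be a domain from $\x$ to $\uu$.
There is a unique integer $k=k(\x)$ such that $\psi_{\x,k}$ and $D+\psi_{\uu,0}$ have the same boundary on $\beta_1$.
It does not depend on $D$, $\delta$ or $m$, and we take $m>\max|k(\x)|+1$.
There is then a unique domain $D'$ from $\x^{k(\x)}$ to $\uu^0$ with
\begin{equation}\label{eq:triangle}
\psi_{\x,k(\x)}+D'=D+\psi_{\uu,0}\quad\text{modulo thin periodic domains.}
\end{equation}
We call $\{\x^{k(\x)}:\x\in\s\}$ the \emph{cluster}.
It is contained in the class $\s'$ of $\uu^0$, which we use as base generator.
The rule $\iota[\x,D]=[\x^{k(\x)},D']$ preserves the degree and every $\ell_q$, $q\in P$.
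Let $\pi$ be the projection of $C(\als,\gas,\s')$ onto the subgroup spanned by the cluster.

\begin{lemma}\label{lem:spiral}
There is a $W$-equivariant chain map $\Phi:C(\als,\bes,\s)\to C(\als,\gas,\s')$ of degree zero which increases no $\ell_q$, $q\in P$.
The map $\pi\Phi$ is an isomorphism onto the subgroup spanned by the cluster, and its inverse increases no $\ell_q$.
\end{lemma}

\begin{proof}
Put $\Phi[\x,D]=\sum\#\mathcal M(\psi)[\y,D'']$.
The sum is over the triangles $\psi\in\pi_2(\x,\Theta,\y)$ of index zero for which there is a domain $D''$ from $\y$ to $\uu^0$ with $\psi+D''=D+\psi_{\uu,0}$ modulo thin periodic domains.
The sum is finite, since a nonzero thin periodic domain has multiplicities of both signs.
This is the triangle map in the $\mathrm{Spin}^c$ structure of $\psi_{\uu,0}$, and it is a chain map because $\Theta$ is a cycle \cite[Sections 8 and 9]{OS1}.
For $q\in P$ we have $n_q(D'')=n_q(D)-n_q(\psi)\le n_q(D)$.

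Call a region of the triple diagram \emph{small} if it lies in $A$ or in one of the thin bigons.
Let $\psi$ be a nonnegative triangle supported in the small regions.
Its boundary on each $\alpha_j$ stays in one short arc, so $\y=\x^k$ for some $k$.
The difference $\psi-\psi_{\x,k}$ is periodic and supported in the small regions.
It is thus a thin periodic domain, and nonnegativity forces it to vanish.
If moreover $\psi$ is counted in $\Phi$, then $k=k(\x)$.

Assign positive areas to the regions so that thin periodic domains have area $0$, each $\psi_{\x,k(\x)}$ has area less than $1/4$, and each region which is not small has area at least $1$.
Define the area of $[\x,D]$ to be that of $D$.
By the previous paragraph, $\iota^{-1}\pi\Phi$ is the sum of a diagonal map with entries $\pm1$ and a map which strictly decreases area.
There are finitely many basis elements in each degree.
So $\iota^{-1}\pi\Phi$ is inverted by a finite geometric series, whose terms increase no $\ell_q$.
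\end{proof}

We also need to recognize the generators of $\s'$.
Let
\[
\Lambda=H_1(\Sigma;\Z)/\langle\alpha_1,\ldots,\alpha_g,\beta_2,\ldots,\beta_g\rangle .
\]
Since $\Lambda/\langle\beta_1\rangle$ is finite, $\Lambda$ has rank one, and there is a homomorphism $\lambda:\Lambda\to\Q$ with $\lambda(\beta_1)=1$.
For a generator $\y$ of $(\als,\gas)$, let $\eta(\y)$ be the arc of $\gamma_1$ from $\uu^0$ to $\y$ which stays in $A$ if $\y$ is inner, and which leaves $A$ through $\{r=1\}$ if $\y$ is outer.
Together with arcs in $\als$ and in $\gamma_2,\ldots,\gamma_g$, it defines a class $\epsilon(\y)\in\Lambda$.
The definitions give
\begin{equation}\label{eq:epsilon}
\begin{split}
&\y\in\s'\iff\epsilon(\y)\in\Z\,[\gamma_1];\\
&\text{an inner generator $\y$ is in the cluster}\iff\epsilon(\y)=0.
\end{split}
\end{equation}

\begin{proposition}\label{prop:minmax}
Let $(C;\ell_1,\ldots,\ell_r)$ be realizable, and let $s\in\Z$.
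The family remains realizable if we adjoin $\min(\ell_i,\ell_j+s)$ or $\max(\ell_i,\ell_j+s)$.
\end{proposition}

\begin{proof}
By (F2) it is enough to treat the minimum.
We may suppose that $C=C(\als,\bes,\s)$ and that the two functions are $\ell_a$ and $\ell_b$, for marked points $a$ and $b$.

\step{Step 1: making $a$ and $b$ adjacent.}
Stabilize the diagram next to $a$.
Move one foot of the new handle to $b$ along an arc which avoids the old $\alpha$-curves and $P$.
Each time the foot meets a $\beta$-curve, slide that curve over the cocore of the handle.
By (F1) we may work in the resulting diagram.
Call the cocore $\beta_1$.
It meets $\als$ in one point, so each of its sides lies in a single region; one of these regions contains $a$ and the other contains $b$.

Exchanging $a$ and $b$ replaces $s$ by $-s$ and changes the minimum by a constant.
So we may assume that the function to be realized is $\min(\ell_b,\ell_a+s)$ with $s\ge0$.
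Choose $A$ as above, with $b$ on the side $r>0$, and fix a curve $\delta$.

\step{Step 2: the cluster is a whole class.}
Let $c_0$ denote a constant independent of $m$.
We have $\lambda(\gamma_1)=2m+\lambda(\delta)$, so for large $m$ the diagram $(\als,\gas)$ represents a rational homology sphere.
Every generator satisfies $|\lambda(\epsilon(\y))|\le m+c_0$, and every outer generator satisfies $|\lambda(\epsilon(\y))|\ge m-c_0$.
Hence, for large $m$, the condition $\epsilon(\y)\in\Z[\gamma_1]$ forces $\epsilon(\y)=0$, and $\y$ is then inner.
By \eqref{eq:epsilon}, $\s'$ is the cluster.
Lemma \ref{lem:spiral} now shows that $\Phi$ is an isomorphism of complexes, and that neither $\Phi$ nor $\Phi^{-1}$ increases any $\ell_q$, $q\in P$.

\step{Step 3: the new marked point.}
All generators $\x$ have the same angle $\theta_0$.
Fix $\theta_1\in(0,\theta_0)$.
At the angle $\theta_1$, the multiplicity of $\psi_{\x,k}$ just above $\beta_1$ exceeds that just below by $k+1$.
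The domain $D'$ in \eqref{eq:triangle} has no boundary on $\beta_1$, so
\[
k(\x)=n_b(D)-n_a(D).
\]
Take $m>s+1$ and mark the point $c=(\theta_1,(s+\theta_0)/m)$ of $A$.
The multiplicity of $\psi_{\x,k}$ at $c$ is the number of integers $j$ with $s+\theta_0<\theta_1+j\le\theta_0+k$, which is $\max(0,k-s)$.
Since $n_c(D)=n_b(D)$, equation \eqref{eq:triangle} gives
\[
n_c(D')=n_b(D)-\max\bigl(0,\,n_b(D)-n_a(D)-s\bigr)=\min\bigl(n_b(D),\,n_a(D)+s\bigr).
\]
As $\iota$ preserves $\ell_a$ and $\ell_b$, we have $\ell_c=\min(\ell_b,\ell_a+s)$ on $C(\als,\gas,\s')$.
The maps $\Phi^{\pm1}$ increase neither $\ell_a$ nor $\ell_b$, so they do not increase this minimum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cube}]
Let $f$ be one of the two level functions.
Choose $M>2n$ larger than the difference between any two values of either function.
For a face $\tau$ of the cube,
\[
M[\sigma\not\subset\tau]=\max\bigl(\{0\}\cup\{M[\sigma_v\ne\tau_v]:\tau_v\in\{0,1\}\}\bigr).
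\]
Moreover
\[
f(\sigma)=\min_\tau\bigl(f(\tau)+M[\sigma\not\subset\tau]\bigr).
\]
Indeed the term $\tau=\sigma$ equals $f(\sigma)$, the terms with $\tau\supset\sigma$ are at least $f(\sigma)$ because $f$ is a level function, and the other terms are at least $f(\sigma)$ by the choice of $M$.
So both level functions are obtained from those of Proposition \ref{prop:atoms} by finitely many of the operations of Proposition \ref{prop:minmax}.
They form a realizable pair, and the theorem follows.
\end{proof}

\section{Summands in the three-sphere}\label{sec:sphere}

We now use two opposite spirals.
Together they do not change the manifold obtained by surgery along $\delta$.
A basepoint placed between them changes the knot, and isolates the cluster in the Alexander grading.

\begin{proposition}\label{prop:step}
Let $Y$ and $Y'$ be rational homology spheres, with $Y'$ obtained from $Y$ by integral surgery on a knot $L$.
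Let $J\subset Y$ be a knot, $\s$ a $\mathrm{Spin}^c$ structure and $N\ge1$.
There are a knot $J'\subset Y'$ and a $\mathrm{Spin}^c$ structure $\s'$ such that $\CFK(Y,J,\s)/I_N$ is a summand of $\CFK(Y',J',\s')/I_N$.
\end{proposition}

\begin{proof}
\step{Step 1: the diagram.}
Make $L$ disjoint from $J$.
Choose a diagram $(\Sigma,\als,\bes)$ for $Y$ in which $\beta_1$ and $\beta_2$ are meridians of $L$ and $J$, and place $w$ and $z$ on the two sides of $\beta_2$.
The framing of $L$ is represented by a curve $\delta_0$ which meets $\beta_1$ once and misses the other $\beta_i$.
Replacing $\beta_1$ by $\delta_0$ gives a diagram for $Y'$.

The complement of $\bes\cup\delta_0$ is connected, so a finger move brings $\beta_1$ next to $z$.
We can then find an annular neighborhood $\widehat A$ of $\beta_1$ which misses $w$ and the other $\beta_i$, and which meets $\als$ and $\delta_0$ in vertical segments.
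We arrange that it contains, from bottom to top, the annulus $A$ around $\beta_1$, the point $z$, and a parallel annulus $A'$.

Let $\delta$ be obtained from $\delta_0$ by inserting $2m$ turns in $A'$, in the sense opposite to that of the spiral in $A$.
Form $\gas$ from $\delta$ as in section \ref{sec:properties}, with $P=\{w,z\}$.
If we forget $z$, the two spirals cancel and $\gamma_1$ is isotopic to $\delta_0$.
So $(\Sigma,\als,\gas,w,z)$ represents a knot $J'$ in $Y'$.

\step{Step 2: a gap in the Alexander grading.}
For $\y\in\s'$ put $\mathsf a(\y)=n_z(D)-n_w(D)$, where $D$ is any domain from $\y$ to $\uu^0$.
Below, $O(\cdot)$ denotes bounds which are independent of $m$ and $\y$.
Since $\iota$ preserves $\ell_w$ and $\ell_z$, we have $\mathsf a=O(1)$ on the cluster.
We claim that
\begin{equation}\label{eq:gap}
|\mathsf a(\y)|\ge m-O(1)\qquad\text{for all $\y\in\s'$ outside the cluster.}
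\end{equation}

Up to sign, the boundary of $D$ on $\gamma_1$ is $\eta(\y)+c\gamma_1$ for an integer $c$, and
\[
\epsilon(\y)+c\,[\delta_0]=0\quad\text{in }\Lambda .
\]
Let $j$ be the net number of turns which $\eta(\y)$ makes around $\widehat A$.
Then $\epsilon(\y)-j[\beta_1]$ belongs to a finite set independent of $m$.
Applying $\lambda$ gives $j=O(1+|c|)$.
The curves $\alpha_1,\ldots,\alpha_g,\gamma_2,\ldots,\gamma_g$ are linearly independent in $H_1(\Sigma;\Q)$, and $\partial D$ is null-homologous.
So the multiplicities of $\partial D$ along these curves are also $O(1+|c|)$.

Up to sign, $\mathsf a(\y)$ is the intersection number of $\partial D$ with a path from $w$ to $z$.
Take a fixed arc from $w$ to the bottom of $\widehat A$, followed by a vertical segment which misses $\als$ and ends at $z$.
The first arc contributes $O(1+|c|)$.
The vertical segment crosses the spiral in $A$ exactly $2m$ times, always with the same sign, and does not reach $A'$.
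Therefore
\[
\pm\,\mathsf a(\y)=2mc+\nu+O(1+|c|),
\]
where $\nu$ counts the crossings of $\eta(\y)$ with the vertical segment.
We always have $|\nu|\le m+1$, and $|\nu|\ge m-1$ if $\y$ is outer.

If $c\ne0$, then $|\mathsf a(\y)|\ge(2m-O(1))|c|-m-O(1)$, which gives \eqref{eq:gap} for large $m$.
If $c=0$ and $\y$ is outer, then \eqref{eq:gap} follows from $|\nu|\ge m-1$.
If $c=0$ and $\y$ is inner, then $\epsilon(\y)=0$, and $\y$ is in the cluster by \eqref{eq:epsilon}.
This proves the claim.

\step{Step 3: the summand.}
A monomial $U^iV^j$ in the differential, or in the map of Rees complexes induced by $\Phi$, joins two generators whose values of $\ell_z-\ell_w$ differ by $\pm(i-j)$.
Take $m$ large.
By \eqref{eq:gap}, every entry of the differential of $\CFK(Y',J',\s')$ between the cluster and its complement lies in $I_N$.
So does every entry of $\Phi$ with target outside the cluster.
Thus, modulo $I_N$, the cluster spans a direct summand, and $\Phi$ is a chain map into this summand which agrees with $\pi\Phi$.
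It is an isomorphism onto the summand by Lemma \ref{lem:spiral}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
Present $Y$ as integral surgery on a link in $S^3$.
The linking matrix is nondegenerate.
After an integral change of basis, which is realized by handle slides, all its leading principal minors are nonzero.
Undoing the surgeries one at a time, we pass from $Y$ to $S^3$ by integral surgeries through rational homology spheres.
Apply Proposition \ref{prop:step} at each stage.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $\Delta$ by Proposition \ref{prop:space}.
By Lemma \ref{lem:embed}, $\Rees(\Delta)/I_N$ is a summand of $\Rees(Q_n)/I_N$ for suitable level functions on $Q_n$.
By Theorems \ref{thm:cube} and \ref{thm:transfer}, the latter is a summand of $\CFK(K)/I_N$ for a knot $K\subset S^3$.
Tensoring with $\kk$ proves part (1).
Part (2) follows by taking the $N$ of Lemma \ref{lem:lift}.
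\end{proof}

\begin{remark}
For $\kk=\Z/2$ the knot in Theorem \ref{thm:main} can be taken to be hyperbolic.
Indeed every knot admits a ribbon concordance to a hyperbolic knot \cite{SW}, and such a concordance makes the first complex a summand of the second \cite{Zem}.
\end{remark}

\begin{corollary}
Let $M$ be a $\Z^2$-graded $R$-module which is free of finite rank over $\kk$.
There is a knot $K\subset S^3$ such that $\CFK(K)$ has a free resolution of $M$ as a summand.
Over $\Z/p$, the classification of the summands of knot Floer complexes therefore contains the classification of pairs of square matrices up to simultaneous conjugation.
\end{corollary}

\begin{proof}
The Koszul resolution of $M$, with terms $M\otimes_\kk R$, $(M\otimes_\kk R)^2$ and $M\otimes_\kk R$, is the Rees complex of a bifiltered complex in three consecutive degrees.
So Theorem \ref{thm:main} applies.

For the second statement we use the standard embedding of the five subspace problem.
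Let $X$ and $X'$ be endomorphisms of a finite-dimensional vector space $E$.
Consider the following five subspaces of $E\oplus E$: the two factors, the diagonal, and the graphs of $X$ and $X'$.
Place them in the degrees $(i,4-i)$, $0\le i\le4$.
Place $E\oplus E$ in each degree $(i,j)$ with $0\le i,j\le4$ and $i+j>4$, and $0$ elsewhere.
Let $U$ and $V$ act by the inclusions inside the square $[0,4]^2$.
Two such modules are isomorphic exactly when the pairs $(X,X')$ are conjugate.
\end{proof}

We end with the consequence for immersed curves, over $\kk=\Z/2$.
A collection of closed curves with local systems corresponds to a complex $S$ over $R/(UV)$ which has only horizontal and vertical arrows and which is acyclic after inverting $U$ or $V$ \cite{KWZ}.
Call $S$ \emph{bifiltered} if its differential has the form \eqref{eq:rees} for some degrees and levels on its basis, the differential lowering degree by one.
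We do not require its square to vanish over $R$.

\begin{corollary}
Let $S$ be a bifiltered complex of closed curves, with arbitrary local systems, whose arrows all have length at least two.
Then $S$ is a summand of $\CFK(K)/(UV)$ for some knot $K\subset S^3$.
\end{corollary}

\begin{proof}
We use the doubling construction of Shamash and Eisenbud \cite{Eis}.
Let $\partial$ be the differential of $S$, viewed as a matrix over $R$.
Every term of $\partial^2$ is the product of a horizontal and a vertical arrow.
So $\partial^2=UVh$, where $h$ is divisible by $UV$ and commutes with $\partial$.
On two copies of the free module, the formula
\[
d(x,y)=(\partial x+UVy,\ hx+\partial y)
\]
defines a differential.
It is the Rees complex of a bifiltered complex, in which the second copy has its degrees and both its levels raised by one.
Modulo $UV$ it is the sum of two copies of $S$.
In particular it is acyclic modulo $V$ after inverting $U$, hence acyclic after inverting $U$ by the graded Nakayama lemma; the same holds with $U$ and $V$ exchanged.
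Its homology is therefore finite-dimensional, and Theorem \ref{thm:main} applies.
\end{proof}

\end{document}
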